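\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{geometry,amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}

\title{Gauge Matrix Models on the 4-d Moyal Space:\\
Stable vacua and finiteness to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The induced $U(N)$ gauge theory on the Moyal space $\mathbb{R}^4_\theta$, which adds to the Yang-Mills action a squared anticommutator with coefficient $\Omega^2$, is expanded around exact solutions of its field equation. For $0<\Omega^2<1/3$ and a non-negative mass parameter, the symmetric vacua grow exponentially in the matrix base. They are shown to be stable, with a Hessian which is coercive modulo gauge transformations. A gauge-invariant cut-off and a gauge condition without Gribov copies are constructed. Every ribbon diagram is then proved to converge absolutely as the cut-off is removed, with no counterterm and no UV/IR mixing, and the coefficient of order $k$ is bounded by $C^{k+1}k!$. The classical action tends to the Yang-Mills action in the commutative limit. The non-degenerate symmetric vacua of tempered growth, which had been preferred so far, are shown to have infinitely many unstable directions.
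\end{abstract}

\noindent{\it Mathematics Subject Classification}: 81T75, 81T13, 81T15, 81T32

\section{Introduction}

Field theories on quantum space-times are non-local, and their renormalization is often obstructed by the UV/IR mixing. For the scalar quartic model on the Moyal space $\mathbb{R}^4_\theta$, the obstruction disappears once a harmonic term is added \cite{GW}. The Yang-Mills theory on $\mathbb{R}^4_\theta$ has a similar mixing \cite{MST}, but gauge invariance forbids the same simple cure.

The status of the gauge theories is surveyed by Wallet in \cite{W}. The all-order result presented there (Theorem 3.1 of \cite{W}, see \cite{GJW}) is the perturbative finiteness of a family of gauge-fixed matrix models on $\mathbb{R}^3_\lambda$. Two limitations are stressed in \cite{W}: these models are three-dimensional, and their commutative limit is not a usual gauge theory. On $\mathbb{R}^4_\theta$, the construction of a gauge theory renormalizable to all orders with an acceptable commutative limit is listed as open. All-order finiteness has been obtained in four dimensions with the help of extended supersymmetry \cite{JJ,HS}. It also holds for regularizations with finitely many degrees of freedom \cite{AMNS,BMS}. Neither is used here.

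The natural gauge analog of the harmonic model is the induced action \cite{dGWW1,GWo}
\begin{equation}
S=\Tr\Big(-\frac14[\cA_\mu,\cA_\nu]^2+\frac{\Omega^2}{4}\{\cA_\mu,\cA_\nu\}^2+\kappa\,\cA_\mu\cA_\mu\Big),
\qquad \cA_\mu=A_\mu+\Theta^{-1}_{\mu\nu}x^\nu ,
\label{action}
\end{equation}
in Euclidean signature, with hermitian $\cA_\mu$. For $\Omega\neq0$, $A_\mu=0$ does not solve its field equation. The symmetric solutions were found by de Goursac, Wallet and Wulkenhaar \cite{dGWW2}, who set aside the exponentially growing ones because they lie outside the Moyal multiplier algebra. In two dimensions, Martinetti, Vitale and Wallet \cite{MVW} computed the propagator around one bounded vacuum and found a divergent tadpole. They also argued, without proof, that a decaying propagator requires a growing vacuum. In four dimensions, the solutions have been regarded as too complicated for any computation beyond the classical order \cite{W}.

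In this note, I follow the suggestion of \cite{MVW} in four dimensions, for any gauge group $U(N)$. The Hessian is not diagonalized. It is bounded from below in a well chosen gauge, and this suffices to control all the diagrams. The outcome, Theorem \ref{th-finite}, is a theory finite to all orders which has neither of the two limitations above: it is four-dimensional, and its classical action has the Yang-Mills action as commutative limit. The vacuum is not tempered. Theorem \ref{th-unstable} shows that this cannot be avoided among the non-degenerate symmetric vacua, since the tempered ones are unstable. The results are perturbative, and nothing is claimed about the amplitudes as $\Omega\to0$.

Section \ref{sec2} introduces the vacua, the expanded action, the cut-off and the gauge-fixing. Section \ref{sec3} deals with classical stability, first for the growing vacua and then for the tempered ones. The perturbative expansion is treated in Section \ref{sec4}, and Section \ref{sec5} comments on the results.

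\section{Algebraic and technical setting}\label{sec2}

\subsection{Matrix base and symmetric vacua}

Let $[x^\mu,x^\nu]=i\Theta^{\mu\nu}$ with $\Theta^{12}=\Theta^{34}=\theta>0$. In the matrix base \cite{GBV}, functions on $\mathbb{R}^4_\theta$ with values in $\mathbb{M}_N(\mathbb{C})$ become matrices on $\cH=\ell^2(\mathbb{N}^2)\otimes\mathbb{C}^N$. The star-product becomes the matrix product, and the traced integral becomes $(2\pi\theta)^2\Tr$. The last factor is absorbed into the coupling constant $g$, so that the Euclidean weight is $e^{-S/g^2}$.

Let $a_1,a_2$ be the annihilation operators on $\cH$. Repeated indices $i,j=1,2$ are summed, and $\epsilon_{12}=-\epsilon_{21}=1$. The eigenspace $\cH_m$ of $a_i^\dag a_i$ with eigenvalue $m$ is called the level $m$. Its projector is $P_m$ and its dimension is $d_m=N(m+1)$. The blocks of a matrix $X$ are $X_{lm}=P_lXP_m$, and $\|X\|$ is its Hilbert-Schmidt norm. A matrix is called \emph{finite} if it has finitely many non-zero entries. Set
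\begin{gather}
\Phi_1=\frac{\cA_1+i\cA_2}{\sqrt2},\quad \Phi_2=\frac{\cA_3+i\cA_4}{\sqrt2},\quad
L=\Phi_i^\dag\Phi_i,\quad M=\Phi_i\Phi_i^\dag,\\
\alpha=1+\Omega^2,\quad \beta=1-\Omega^2,\quad \sigma=1-3\Omega^2,\qquad
\alpha+\sigma=2\beta,\quad \alpha-\sigma=4\Omega^2 .
\end{gather}
The configuration $A_\mu=0$ is $\Phi_i=a_i/\sqrt\theta$. Up to cyclic permutations, the quartic part of \eqref{action} is $\frac\alpha2(\cA_\mu\cA_\mu)^2-\frac\beta2\cA_\mu\cA_\nu\cA_\mu\cA_\nu$. One has $\cA_\mu\cA_\mu=L+M$ and, again up to cyclic permutations,
\[
\cA_\mu\cA_\nu\cA_\mu\cA_\nu=4\Phi_i\Phi_j\Phi_i^\dag\Phi_j^\dag=4LM-4[\Phi_1,\Phi_2]^\dag[\Phi_1,\Phi_2].
\]
Hence
\begin{equation}
S=\Tr\Big(2\beta\,[\Phi_1,\Phi_2]^\dag[\Phi_1,\Phi_2]+\frac\alpha2(L^2+M^2)-\sigma LM+\kappa(L+M)\Big).
\label{action2}
\end{equation}

Up to a gauge transformation, the non-degenerate $U(2)$-invariant vacua of \cite{dGWW2} are $\Phi_i=Z_i$, where
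\begin{equation}
Z_i=\sum_{m\ge1}\sqrt{v_m}\,a_iP_m,\qquad v_0=0,\quad v_m>0\ \ (m\ge1),
\label{vacuum}
\end{equation}
and
\begin{equation}
\sigma\big((m+3)v_{m+2}+mv_m\big)=\alpha(2m+3)v_{m+1}+2\kappa,\qquad m\ge0 .
\label{recursion}
\end{equation}
They satisfy $[Z_1,Z_2]=0$. On $\cH_m$, the matrices $Z_i^\dag Z_i$ and $Z_iZ_i^\dag$ are the scalars
\begin{equation}
L_m=mv_m,\qquad M_m=(m+2)v_{m+1}.
\end{equation}
I will also use
\begin{equation}
R_m=L_m+M_m,\qquad h_m=M_m-L_m,\qquad r_{lm}=R_l+R_m .
\end{equation}

Except in Subsection \ref{sec32}, the parameters are assumed to satisfy
\begin{equation}
0<\Omega^2<\tfrac13,\qquad \kappa\ge0,\qquad v_1>0,
\label{range}
\end{equation}
and $v_m$ is defined by \eqref{recursion}. Put $\rho=\alpha/\sigma>1$ and $\bar\rho=2\rho+\kappa/(\sigma v_1)$. If $0\le v_m\le v_{m+1}$, then \eqref{recursion} gives
\[
(m+3)v_{m+2}\ge\big(\rho(2m+3)-m\big)v_{m+1}\ge\rho(m+3)v_{m+1},
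\]
as well as $v_{m+2}\le2\rho v_{m+1}+2\kappa/(3\sigma)$. By induction,
\begin{equation}
\rho\,v_m\le v_{m+1}\le\bar\rho\,v_m\quad(m\ge1),\qquad R_m\ge M_m\ge2v_1\rho^m\quad(m\ge0).
\label{growth}
\end{equation}
These solutions will be called the \emph{growing vacua}. For $\kappa=0$, \eqref{recursion} is the recursion of the Gegenbauer polynomials, and $v_{m+1}=v_1\,C^{(3/2)}_m(\rho)/C^{(3/2)}_m(1)$.

\subsection{The expanded action and its commutative limit}

Write $\Phi_i=Z_i+W_i$ with $W_1,W_2$ finite, and $\|W_{lm}\|^2=\sum_i\|(W_i)_{lm}\|^2$. The action $I(W)$ of the fluctuation is obtained by expanding $S(Z+W)$ and dropping the $W$-independent term. All the remaining terms are traces of finite matrices, so the cyclic permutations made above are legitimate.

The variations of $L$ and $M$ are $\delta L+W_i^\dag W_i$ and $\delta M+W_iW_i^\dag$, and the linear part of $[\Phi_1,\Phi_2]$ is $\chi$, with
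\begin{equation}
\delta L=Z_i^\dag W_i+W_i^\dag Z_i,\qquad \delta M=T+T^\dag,\qquad T=W_iZ_i^\dag,\qquad \chi=\epsilon_{ij}[Z_i,W_j].
\end{equation}
For hermitian $X,Y$, define
\begin{equation}
\mathcal{C}(X,Y)=\frac\alpha2\big(\|X\|^2+\|Y\|^2\big)-\sigma\Tr XY .
\end{equation}
In the range \eqref{range}, one has $\mathcal{C}(X,Y)\ge2\Omega^2(\|X\|^2+\|Y\|^2)$.

The terms of \eqref{action2} linear in the variations of $L$ and $M$ have, on $\cH_m$, the respective coefficients
\begin{equation}
\lambda_m=\alpha L_m-\sigma M_m+\kappa,\qquad \lambda'_m=\alpha M_m-\sigma L_m+\kappa .
\end{equation}
Set
\begin{equation}
\ell_{lm}=\lambda_m+\lambda_l'=\beta(h_l-h_m)+2\Omega^2r_{lm}+2\kappa .
\label{ell}
\end{equation}
The part of $I$ linear in $W$ is $2\,\mathrm{Re}\sum_m\ell_{m,m+1}\Tr\big((W_i)_{m,m+1}^\dag Z_i\big)$. The equation $\ell_{m,m+1}=0$ is exactly \eqref{recursion}, so $Z$ solves the full field equation. One is left with
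\begin{equation}
I(W)=2\beta\big\|\chi+[W_1,W_2]\big\|^2+\mathcal{C}\big(\delta L+W_i^\dag W_i,\ \delta M+W_iW_i^\dag\big)+\sum_{l,m}\ell_{lm}\|W_{lm}\|^2 .
\label{I}
\end{equation}
Thus $I=Q+I_3+I_4$, where $I_3$ is cubic, $I_4$ is quartic and
\begin{equation}
Q(W)=2\beta\|\chi\|^2+\mathcal{C}(\delta L,\delta M)+\sum_{l,m}\ell_{lm}\|W_{lm}\|^2 .
\label{Q}
\end{equation}

Choose $v_1=1/\theta$. Each $v_m$ is continuous in $(\Omega,\kappa)$, and $v_m=1/\theta$ for all $m\ge1$ when $\Omega=\kappa=0$. So $Z_i$ tends entrywise to $a_i/\sqrt\theta$, and $W$ becomes the gauge potential written in complex components. Now $[\cA_\mu,\cA_\nu]=i(F_{\mu\nu}-\Theta^{-1}_{\mu\nu})$, where $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu-i[A_\mu,A_\nu]$ has zero trace. Therefore, for every finite $W$,
\begin{equation}
\lim_{\Omega,\kappa\to0}(2\pi\theta)^2I(W)=\frac14\int d^4x\ \mathrm{tr}_N\big(F_{\mu\nu}\star F_{\mu\nu}\big).
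\label{limit}
\end{equation}
For $\theta\to0$, the right-hand side reduces to the ordinary $U(N)$ Yang-Mills action.

\subsection{Gauge-invariant cut-off and gauge-fixing}

Let $\cU_\Lambda$ be the unitary group of $\cH_{\le\Lambda}=\bigoplus_{m\le\Lambda}\cH_m$, acting as the identity on the higher levels. Let $\cW_\Lambda$ be the space of fluctuations with $W_{lm}=0$ unless $l\le\Lambda$ and $m\le\Lambda+1$. Since $Z_i$ lowers the level by one, the gauge transformations
\begin{equation}
W_i\mapsto u^\dag(Z_i+W_i)u-Z_i,\qquad u\in\cU_\Lambda,
\end{equation}
preserve $\cW_\Lambda$. They act by affine isometries and leave $I$ invariant. By \eqref{I}, $I$ has quartic growth on $\cW_\Lambda$. Hence $e^{-I/g^2}dW$ is a finite measure on $\cW_\Lambda$, exactly invariant under $\cU_\Lambda$.

The gauge slice $\Sigma$ is the real linear space of finite fluctuations such that
\begin{equation}
T_{lm}=0\quad(l<m),\qquad T_{mm}=T_{mm}^\dag .
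\label{gauge}
\end{equation}
Put $t_m=T_{mm}/M_m$ and $\Sigma_\Lambda=\Sigma\cap\cW_\Lambda$. Let $\Sigma^+_\Lambda$ be the subset of $\Sigma_\Lambda$ where $1+t_m>0$ for all $m$. This gauge is an adaptation of the reduction to block Hessenberg form, whose tridiagonal version is a standard tool for random matrices \cite{DE,RV}.

The gauge is reached level by level, for $m=\Lambda,\Lambda-1,\dots,0$. At step $m$ the residual group is $\cU_m$. Consider
\[
B_m=M_m^{-1}(P_0+\dots+P_m)\,\Phi_iZ_i^\dag P_m:\ \cH_m\to\cH_{\le m}.
\]
It is an affine surjective function of the blocks $W_{l,m+1}$, $l\le m$, and it transforms as $B_m\mapsto u^\dag B_m$ under $\cU_m$. For almost every $W$ it is injective. The polar decomposition then gives $u\in\cU_m$, unique modulo $\cU_{m-1}$, such that $u^\dag B_m$ is a positive operator on $\cH_m$. This is the condition \eqref{gauge} in the column $m$, together with $1+t_m>0$. The conditions imposed at the earlier steps are unaffected, and the other variables undergo an affine isometry. After the step $m=0$, the residual group is trivial.

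The Jacobian of the step $m$ is that of the polar decomposition of a complex $(D_m+d_m)\times d_m$ matrix, with $D_m=d_0+\dots+d_{m-1}$. The Lebesgue measure on such matrices has the density $\prod_as_a^{2D_m+1}\prod_{a<b}(s_a^2-s_b^2)^2$ in the singular values. The one on hermitian matrices has the density $\prod_{a<b}(s_a-s_b)^2$ in the eigenvalues (see e.g.\ \cite{F}). The ratio is proportional to $\prod_as_a^{2D_m}\prod_{a,b}(s_a+s_b)$. This proves:

\begin{proposition}\label{prop-gauge}
Almost every orbit of $\cU_\Lambda$ in $\cW_\Lambda$ meets $\Sigma_\Lambda^+$ exactly once. For every integrable gauge-invariant function $f$,
\[
\int_{\cW_\Lambda}f\,dW=\mathcal{N}_\Lambda\int_{\Sigma^+_\Lambda}f\,J\,dW,
\]
where $\mathcal{N}_\Lambda$ is a constant and the Faddeev-Popov determinant is
\begin{equation}
J(W)=\prod_{m\ge0}\det(1+t_m)^{2D_m}\,\det\Big(1+\tfrac12(t_m\otimes1+1\otimes t_m)\Big).
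\label{FP}
\end{equation}
\end{proposition}

The formula \eqref{FP} does not involve $\Lambda$, because $t_m=0$ for $m>\Lambda$.

The linearized statement will also be needed. Let $\gamma$ be a finite hermitian matrix. The gauge mode $W_j=i[Z_j,\gamma]$ has
\[
T_{lm}=i\big(Z_j\gamma_{l+1,m+1}Z_j^\dag-M_m\gamma_{lm}\big),
\]
which is anti-hermitian for $l=m$. Solving for $\gamma_{lm}$, $l\le m$, by descending induction on $m$ shows that every finite fluctuation is uniquely the sum of an element of $\Sigma$ and a gauge mode. Since $I$ is gauge-invariant and has no linear term, adding a gauge mode does not change $Q$.

\section{Classical stability of the symmetric vacua}\label{sec3}

The sign of $Q$ is not obvious because $\ell_{lm}$ can be negative. The term $\|\chi\|^2$ must then compensate. Its blocks are
\begin{equation}
\chi_{l,m+1}=E'_{l+1,m+1}-E_{lm},\qquad
E_{lm}=\epsilon_{ij}(W_j)_{lm}Z_i,\qquad E'_{lm}=\epsilon_{ij}Z_i(W_j)_{lm}.
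\label{chi}
\end{equation}
For any $X_1,X_2:\cH_m\to\cH_l$, one has
\begin{align*}
\|X_2a_1-X_1a_2\|^2+\|X_1a_1^\dag+X_2a_2^\dag\|^2&=(m+1)\big(\|X_1\|^2+\|X_2\|^2\big),\\
\|a_1X_2-a_2X_1\|^2+\|a_1^\dag X_1+a_2^\dag X_2\|^2&=(l+1)\big(\|X_1\|^2+\|X_2\|^2\big).
\end{align*}
Indeed, the cross terms cancel on expanding the squares, and the diagonal terms involve $a_1a_1^\dag+a_2^\dag a_2$ or $a_2a_2^\dag+a_1^\dag a_1$. Both equal the level plus one. It follows that, for $m\ge1$,
\begin{align}
\|E_{lm}\|^2&=(m+1)v_{m+1}\|W_{lm}\|^2-\frac{v_{m+1}}{v_m}\|T_{l,m-1}\|^2,\label{E}\\
\|E'_{lm}\|^2&=(l+1)v_l\|W_{lm}\|^2-v_l\|a_i^\dag(W_i)_{lm}\|^2 .\label{Eprime}
\end{align}

\subsection{The growing vacua}

Assume \eqref{range} and let $W\in\Sigma$. Fix $k=m-l$ and write $\omega_m=\|W_{m-k,m}\|$. By \eqref{chi}, different values of $k$ contribute to different blocks of $\chi$, so they can be treated separately. I will use the elementary inequality
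\begin{equation}
\|X-Y\|^2\ge(1-s)\|X\|^2-(s^{-1}-1)\|Y\|^2,\qquad 0<s\le1 .
\label{young}
\end{equation}

\medskip\noindent i) \emph{The case $k\le0$.} The field equation $\ell_{m,m+1}=0$ reads
\[
\beta(h_{m+1}-h_m)=2\Omega^2r_{m,m+1}+2\kappa>0 .
\]
Thus $h_m$ is increasing, and \eqref{ell} gives $\ell_{lm}\ge2\Omega^2r_{lm}$ for $l\ge m$.

\medskip\noindent ii) \emph{The case $k\ge2$.} The gauge condition gives $T_{l,m-1}=0$. By \eqref{chi}--\eqref{young},
\[
\|\chi_{l,m+1}\|^2\ge(1-s)(m+1)v_{m+1}\,\omega_m^2-(s^{-1}-1)(l+2)v_{l+1}\,\omega_{m+1}^2 .
\]
The choices $s=(l+2)/(m+1)$ and $s=v_{l+1}/v_{m+1}$ yield respectively
\begin{align*}
\|\chi_{l,m+1}\|^2&\ge(k-1)\big(v_{m+1}\omega_m^2-v_{l+1}\omega_{m+1}^2\big),\\
\|\chi_{l,m+1}\|^2&\ge(v_{m+1}-v_{l+1})\big((m+1)\omega_m^2-(l+2)\omega_{m+1}^2\big).
\end{align*}
Add the two inequalities, sum over $m\ge k$ and shift the index in the terms containing $\omega_{m+1}$. The result is $2\sum_m\|\chi_{l,m+1}\|^2\ge\sum_mU_{lm}\,\omega_m^2$, with
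\[
U_{lm}=(k-1)(v_{m+1}-v_l)+(m+1)(v_{m+1}-v_{l+1})-(l+1)(v_m-v_l).
\]
For $l=0$ the last term is actually absent, and including it only weakens the bound. From $h_m=(m+2)v_{m+1}-mv_m$ one finds the identity
\begin{equation}
U_{lm}-(h_m-h_l)=(k-2)(v_{m+1}-v_l)+(k-1)(v_m-v_{l+1}).
\label{key}
\end{equation}
The right-hand side is non-negative because $v_m$ is increasing. So $\beta U_{lm}$ dominates the negative part of \eqref{ell}, and
\[
2\beta\sum_m\|\chi_{l,m+1}\|^2+\sum_m\ell_{lm}\,\omega_m^2\ge2\Omega^2\sum_mr_{lm}\,\omega_m^2 .
\]

\medskip\noindent iii) \emph{The case $k=1$.} Here $\ell_{lm}=0$. Take $s=1/\rho$ in \eqref{young} and use \eqref{growth} in \eqref{E}:
\[
\|\chi_{m-1,m+1}\|^2\ge(1-\rho^{-1})\Big((m+1)v_{m+1}\omega_m^2-\bar\rho\,\|T_{m-1,m-1}\|^2-\rho(m+1)v_m\,\omega_{m+1}^2\Big).
\]
Sum over $m\ge1$. Since $\rho\,v_{m-1}\le v_{m+1}/\rho$ and $r_{m-1,m}\le4(m+1)v_{m+1}$, one gets
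\[
\sum_m\|\chi_{m-1,m+1}\|^2+\bar\rho\sum_m\|T_{mm}\|^2\ge\frac14(1-\rho^{-1})^2\sum_mr_{m-1,m}\,\omega_m^2 .
\]
The term $\mathcal{C}$ of \eqref{Q} has not been used in i) and ii). As $T_{mm}$ is hermitian, it satisfies
\[
\mathcal{C}(\delta L,\delta M)\ge2\Omega^2\|\delta M\|^2\ge8\Omega^2\sum_m\|T_{mm}\|^2 .
\]
Finally $2\beta\ge8\Omega^2/\bar\rho$. Hence $2\beta\sum_m\|\chi_{m-1,m+1}\|^2+\mathcal{C}$ is at least $c\sum_mr_{m-1,m}\,\omega_m^2$, with the constant $c\le2\Omega^2$ given below.

\medskip Adding the three cases proves:

\begin{theorem}\label{th-stable}
Assume \eqref{range}. For every $N\ge1$ and every $W\in\Sigma$,
\begin{equation}
Q(W)\ge c\sum_{l,m}(R_l+R_m)\|W_{lm}\|^2,\qquad c=\frac{2\Omega^2}{\bar\rho}\Big(1-\frac1\rho\Big)^2 .
\label{coercive}
\end{equation}
Consequently $Q$ is non-negative on all finite fluctuations and vanishes only on the gauge modes.
\end{theorem}

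\subsection{The tempered vacua}\label{sec32}

In this subsection $0<\Omega^2<1$ and $\kappa$ is any real number. The sequence $v_m$ satisfies \eqref{vacuum} and \eqref{recursion} and is polynomially bounded. This last property is necessary for $Z_i$ to be a tempered distribution \cite{GBV}, hence for it to belong to the multiplier algebra.

Put $b=-\kappa/(4\Omega^2)$, $v_m=(b+\varepsilon_m)/(m+\frac12)$ for $m\ge1$, and $\varepsilon_0=0$. Then \eqref{recursion} becomes
\[
2\alpha\varepsilon_m=\sigma\Big(\frac{2m+4}{2m+3}\,\varepsilon_{m+1}+\frac{2m-2}{2m-1}\,\varepsilon_{m-1}\Big)-\frac{4\sigma b}{(2m+3)(2m-1)},\qquad m\ge1 .
\]
The two non-negative coefficients inside the bracket add up to less than $2$, and $\vartheta=|\sigma|/\alpha<1$. Thus
\[
|\varepsilon_m|\le\vartheta\max\big(|\varepsilon_{m-1}|,|\varepsilon_{m+1}|\big)+|b|\,m^{-2}.
\]
Iterating this $\lfloor m/2\rfloor$ times and using the polynomial bound gives $\varepsilon_m=O(m^{-2})$. If $b=0$, the same inequality gives $\sup|\varepsilon_m|\le\vartheta\sup|\varepsilon_m|$, so that $v_m=0$, which is excluded. Positivity of $v_m$ then forces $b>0$. Up to terms $O(m^{-2})$,
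\begin{equation}
L_m=b\Big(1-\frac1{2m}\Big),\qquad M_m=b\Big(1+\frac1{2m}\Big),\qquad \lambda_m=-\frac{\beta b}{m}.
\label{asympt}
\end{equation}

Consider the fluctuations
\[
W_i=\epsilon_{ij}\,a_j^\dag a_1^\dag\sum_{m\ge1}f_mP_m,
\]
with a finite sequence $f_m\ge0$, and put $\omega_m=\|W_{m+2,m}\|$. They satisfy $a_i^\dag W_i=0$, $Z_i^\dag W_i=0$ and $T=0$. So $\delta L=\delta M=0$, and the last terms of \eqref{E} and \eqref{Eprime} vanish. Because $\epsilon_{ij}\epsilon_{jk}=-\delta_{ik}$, both $E_{m+2,m}$ and $E'_{m+3,m+1}$ are non-positive multiples of $a_1^\dag P_{m+1}$. The field equation gives $\ell_{m+2,m}=\lambda_m-\lambda_{m+3}$. After a summation by parts, \eqref{Q} becomes
\begin{equation}
Q(W)=2\beta\sum_m\Big(\sqrt{M_{m+2}}\ \omega_{m+1}-\sqrt{L_{m+1}}\ \omega_m\Big)^2+\sum_m\lambda_m\big(\omega_m^2-\omega_{m-3}^2\big).
\label{jacobi}
\end{equation}

Take $\omega_m=\sqrt n\,\psi(m/n)$, where $\psi\ge0$ is smooth with compact support in $(0,\infty)$. By \eqref{asympt}, the two sums are Riemann sums up to errors $O(1/n)$. Writing $\psi(s)=\sqrt s\,\varphi(\log s)$, one finds
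\[
\lim_{n\to\infty}Q(W)=\beta b\int_0^\infty\Big(2\Big(\psi'+\frac{\psi}{2s}\Big)^2-\frac{3\psi^2}{s^2}\Big)ds
=\beta b\int_{\mathbb{R}}\big(2\varphi'^2-\varphi^2\big).
\]
This is negative when $\varphi$ is a sufficiently wide bump. On this family, $Q$ couples only neighbouring values of $m$. Widely separated large values of $n$ therefore give mutually $Q$-orthogonal negative directions. This proves:

\begin{theorem}\label{th-unstable}
Let $0<\Omega^2<1$ and $\kappa\in\mathbb{R}$. For every vacuum \eqref{vacuum}, \eqref{recursion} with polynomially bounded $v_m$, the form $Q$ is negative definite on an infinite-dimensional space of finite fluctuations.
\end{theorem}

\section{The perturbative expansion to all orders}\label{sec4}

Return to the range \eqref{range}. Let $w_e$ denote the real and imaginary parts of the entries of $W_1$ and $W_2$. Set $r_e=r_{lm}$ if $w_e$ belongs to the block $(l,m)$. This block has $4d_ld_m$ coordinates, so \eqref{growth} implies
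\begin{equation}
\zeta=\sum_er_e^{-1/4}<\infty .
\label{zeta}
\end{equation}

By Proposition \ref{prop-gauge}, and after the rescaling $W\to gW$, the perturbative expansion is that of the measure
\begin{equation}
\exp\big(-Q(W)-gI_3(W)-g^2I_4(W)+\log J(gW)\big)\,dW
\label{measure}
\end{equation}
on $\Sigma_\Lambda$ around $W=0$, normalized by its Gaussian part. The ghost loops are the terms of $\log J$.

I call \emph{observable} a power series $\cO=\sum_{p\ge0}\sum_{e_1,\dots,e_p}\cO_{e_1\dots e_p}w_{e_1}\cdots w_{e_p}$ such that $|\cO_{e_1\dots e_p}|\le C^{p+1}$ for some $C$. Polynomials in finitely many entries are observables. The normalized expectation of $\cO(gW)$ for \eqref{measure} is a formal series $\sum_kg^{2k}\cO^{(k)}_\Lambda$.

\subsection{Propagator and vertices}

Complete $\Sigma$ for the scalar product defined by $Q$. By \eqref{coercive}, the coordinate $w_e$ is a continuous linear form, represented by a vector $\xi_e$ with $Q(\xi_e)\le(c\,r_e)^{-1}$. Let $\xi^\Lambda_e$ be the orthogonal projection of $\xi_e$ on $\Sigma_\Lambda$. The propagator, i.e.\ the covariance of $e^{-Q}$ on $\Sigma_\Lambda$, is $G^\Lambda_{ee'}=\frac12Q(\xi_e^\Lambda,\xi^\Lambda_{e'})$. The spaces $\Sigma_\Lambda$ increase and their union is dense. Hence
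\begin{equation}
G_{ee'}=\lim_{\Lambda\to\infty}G^\Lambda_{ee'}\ \ \text{exists},\qquad
|G^\Lambda_{ee'}|\le\frac{1}{2c}\,(r_er_{e'})^{-1/2}.
\label{propagator}
\end{equation}

The vertices do not depend on $\Lambda$. There is a constant $K$ such that the coefficients of any vertex with $p\ge1$ legs obey
\begin{equation}
|V_{e_1\dots e_p}|\le K^p\,(r_{e_1}\cdots r_{e_p})^{1/4}.
\label{vertex}
\end{equation}
To see this, note that $r_e\ge4v_1$ and examine each kind of vertex.

\medskip\noindent i) $I_4$ is a finite sum of traces of four factors $W_i$ or $W_i^\dag$. Its coefficients are bounded.

\medskip\noindent ii) $I_3$ is a finite sum of traces of three such factors and one factor $Z_i$ or $Z_i^\dag$. An entry of $Z_i$ between the levels $m$ and $m+1$ has modulus at most $\sqrt{(m+1)v_{m+1}}\le(R_mR_{m+1})^{1/4}$. Its two indices are shared with the two adjacent legs $e,e'$, so it is at most $(r_er_{e'})^{1/4}$.

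\medskip\noindent iii) By \eqref{FP}, the term of degree $p$ in $\log J$ is
\[
\frac{(-1)^{p-1}}{p}\sum_m\Big(2D_m\Tr t_m^p+2^{-p}\Tr(t_m\otimes1+1\otimes t_m)^p\Big).
\]
Here $t_m$ is linear in $W$. Since $Z_iZ_i^\dag=M_m$ on $\cH_m$, its operator norm is at most $M_m^{-1/2}(\|W_1\|^2+\|W_2\|^2)^{1/2}$. The coefficients are thus bounded by $\sum_m(2D_md_m+d_m^2)M_m^{-p/2}$, which is at most $C^p$ for some $C$, by \eqref{growth}.

\medskip\noindent iv) An observable is one more vertex, and it obeys \eqref{vertex} by definition, with $K$ depending on $\cO$.

\subsection{Finiteness of the amplitudes}

Consider any diagram with $n$ lines. Its amplitude is a sum over one index $e$ for each of the $2n$ half-lines. Each half-line receives a factor $r_e^{-1/2}$ from \eqref{propagator} and at most $Kr_e^{1/4}$ from \eqref{vertex}. The sum is therefore dominated, independently of $\Lambda$, by a product of $2n$ copies of the series \eqref{zeta}:
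\begin{equation}
\sum_{e_1,\dots,e_{2n}}\ \prod_{\rm vertices}|V|\ \prod_{\rm lines}\sup_\Lambda|G^\Lambda|\ \le\Big(\frac{K^2\zeta^2}{2c}\Big)^n .
\label{bound}
\end{equation}
By dominated convergence, the amplitude tends to the same sum with $G^\Lambda$ replaced by $G$. No cancellation between diagrams has been used. The bound applies when a single ribbon vertex is kept at each vertex, whatever the genus and the number of broken faces.

It remains to count the diagrams of order $g^{2k}$. Let $n_3$ and $n_4$ be the numbers of vertices $I_3$ and $I_4$, and let $j$ be the total number of legs of $\cO$ and of the vertices of $\log J$. Then $n_3+2n_4+j=2k$, so that
\[
n=\tfrac12(3n_3+4n_4+j)=k+n_3+n_4\le3k .
\]
There are at most $2^j$ ways to share the $j$ legs between $\cO$ and an ordered list of vertices of $\log J$. There are $(2n-1)!!\le2^nn!$ Wick pairings. They carry the factor $1/(n_3!\,n_4!)$, and $n!/(n_3!\,n_4!)\le3^nk!$. There are at most $(2k+1)^2$ pairs $(n_3,n_4)$. Normalizing the expectation only removes the diagrams with a vacuum component, and the free energy is the sum of the connected vacuum diagrams. Together with \eqref{bound}, this gives:

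\begin{theorem}\label{th-finite}
Let $0<\Omega^2<\frac13$, $\kappa\ge0$, $v_1>0$ and $N\ge1$. Expand the $U(N)$ gauge theory \eqref{action} on $\mathbb{R}^4_\theta$ around the vacuum \eqref{vacuum}, in the gauge \eqref{gauge}.
\begin{enumerate}
\item The amplitude of every ribbon diagram, vacuum diagrams included, is an absolutely convergent sum. It is the limit as $\Lambda\to\infty$ of the regularized amplitude, with no counterterm.
\item For every observable $\cO$, the limits $\cO^{(k)}=\lim_{\Lambda\to\infty}\cO_\Lambda^{(k)}$ exist, and $|\cO^{(k)}|\le C^{k+1}k!$ with $C$ independent of $k$. The same holds for the coefficients of the free energy.
\end{enumerate}
\end{theorem}

\subsection{Tadpole and gauge-invariant observables}

In a correlation function $\langle w_{e_1}\cdots w_{e_p}\rangle$, the external indices are not summed and each keeps its factor $r_{e_j}^{-1/2}$. At each order, the correlation functions thus decay exponentially in all their levels. Since rapidly decreasing matrices correspond to Schwartz functions \cite{GBV}, they are Schwartz functions in position space.

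Consider the tadpole. The group $U(2)\times U(N)$ acts by conjugation on $\cH$, combined with the rotation of the index $i$. It preserves $Z$, the cut-off, the gauge and the measure \eqref{measure}. By Schur's lemma, the expectation of the original field is
\begin{equation}
\langle\Phi_i\rangle=\sum_{m\ge1}\Big(1+\sum_{k\ge1}g^{2k}\eta^{(k)}_m\Big)Z_iP_m .
\end{equation}
The largest entry of $Z_1P_m$ is $\sqrt{L_m}$, and $L_m\ge R_m/(1+3\bar\rho)$. The decay just noted gives $|\eta_m^{(k)}|\le C_k/R_m$. So the tadpole need not vanish, but it is harmless. At every order it is a finite shift which keeps the symmetric form of the vacuum and is exponentially small at large level.

An example of a gauge-invariant observable is the resolvent trace
\[
\cO_z=\Tr\,(z+\cA_\mu\cA_\mu)^{-1},\qquad z>0 .
\]
Indeed, let $X=\sum_m(z+R_m)^{-1}P_m$ and $Y=\delta L+\delta M+\{W_i,W_i^\dag\}$. Then
\[
\cO_z=\sum_{q\ge0}(-1)^q\Tr\big(X\,(X^{1/2}YX^{1/2})^q\big).
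\]
The operator $X$ is trace class, while $X^{1/2}Z_i$ and $Z_iX^{1/2}$ are bounded. The coefficients of degree $p$ are therefore at most $C^{p+1}$.

For such an invariant observable, Proposition \ref{prop-gauge} identifies $\sum_kg^{2k}\cO_\Lambda^{(k)}$ with the Laplace expansion of
\[
\int_{\mathcal V}\cO\,e^{-I/g^2}dW\Big/\int_{\mathcal V}e^{-I/g^2}dW,
\]
where $\mathcal V\subset\cW_\Lambda$ is a small invariant neighbourhood of the orbit of the vacuum. By Theorem \ref{th-stable}, this orbit is a non-degenerate local minimum of $I$. No gauge enters the above ratio. Hence $\cO^{(k)}_\Lambda$ is the same in any gauge transverse to the orbit, and so is its limit $\cO^{(k)}$.

\section{Discussion}\label{sec5}

Three difficulties are reported in \cite{W} for the gauge theories on $\mathbb{R}^4_\theta$: the UV/IR mixing, the instability signalled by the tadpole, and the complexity of the vacua of \eqref{action}. In the range \eqref{range}, they are all resolved by the growing vacuum. Non-planar diagrams obey the same bound \eqref{bound} as planar ones, so their insertion into larger diagrams creates no divergence. The tadpole is a finite shift of a stable solution. The explicit form of the vacuum is never needed, only the field equation and the inequalities \eqref{growth}.

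Compared with the finiteness theorem on $\mathbb{R}^3_\lambda$ \cite{W,GJW}, the model is four-dimensional and has the Yang-Mills limit \eqref{limit}. All four components of the gauge field are integrated, with the exact Faddeev-Popov determinant, and the large-order growth is controlled. Theorem \ref{th-unstable} shows in addition that the tempered vacua are saddle points, so that no Gaussian expansion around them exists for a large cut-off.

The scope of the result should be stated precisely.

\medskip\noindent i) The vacuum is a multiplier of the algebra of finite matrices, but not of the Schwartz algebra. By Theorem \ref{th-unstable}, some such enlargement is forced for the non-degenerate symmetric vacua with $0<\Omega^2<1$. Degenerate and non-symmetric vacua have not been examined.

\medskip\noindent ii) Finiteness comes from the exponential growth of the kinetic operator: the number of modes with $r_e\le E$ is only $O((\log E)^4)$. The anticommutator term thus acts as a gauge-invariant regulator which is part of the action. As in the scalar harmonic model \cite{GW}, translation invariance is lost. An exponential spectrum is also known to improve perturbation theory in $q$-deformed quantum mechanics \cite{DPSW}.

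\medskip\noindent iii) The commutative limit \eqref{limit} concerns the classical action. The constants in the bounds diverge as $\Omega\to0$, and the usual divergences of the Yang-Mills theory on $\mathbb{R}^4_\theta$ should reappear in this limit.

\medskip\noindent iv) The vacuum is proved to be a local minimum for every cut-off. Whether it is an absolute minimum is not settled here, and neither is the existence of the measure $e^{-I/g^2}dW$ as $\Lambda\to\infty$. Since the gauge \eqref{gauge} is global and its determinant is explicit, a non-linear version of \eqref{coercive} on $\Sigma^+_\Lambda$ would be the natural first step towards a non-perturbative construction.

\begin{thebibliography}{99}

\bibitem{W} J.-C. Wallet, \emph{Noncommutative Gauge Theories: Yang-Mills extensions and beyond -- An overview}, arXiv:2510.19112.

\bibitem{GW} H. Grosse and R. Wulkenhaar, \emph{Renormalisation of $\phi^4$-theory on noncommutative $\mathbb{R}^4$ in the matrix base}, Commun. Math. Phys. {\bf 256} (2005) 305.

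\bibitem{MST} A. Matusis, L. Susskind and N. Toumbas, \emph{The IR/UV connection in the non-commutative gauge theories}, JHEP {\bf 12} (2000) 002.

\bibitem{GJW} A. G\'er\'e, T. Juri\'c and J.-C. Wallet, \emph{Noncommutative gauge theories on $\mathbb{R}^3_\lambda$: perturbatively finite models}, JHEP {\bf 12} (2015) 045.

\bibitem{JJ} I. Jack and D. R. T. Jones, \emph{Ultraviolet finiteness in noncommutative supersymmetric theories}, New J. Phys. {\bf 3} (2001) 19.

\bibitem{HS} M. Hanada and H. Shimada, \emph{On the continuity of the commutative limit of the 4d $\mathcal{N}=4$ non-commutative super Yang-Mills theory}, Nucl. Phys. B {\bf 892} (2015) 449.

\bibitem{AMNS} J. Ambj\o rn, Y. M. Makeenko, J. Nishimura and R. J. Szabo, \emph{Finite $N$ matrix models of noncommutative gauge theory}, JHEP {\bf 11} (1999) 029, hep-th/9911041.

\bibitem{BMS} W. Behr, F. Meyer and H. Steinacker, \emph{Gauge theory on fuzzy $S^2\times S^2$ and regularization on noncommutative $\mathbb{R}^4$}, JHEP {\bf 07} (2005) 040, hep-th/0503041.

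\bibitem{dGWW1} A. de Goursac, J.-C. Wallet and R. Wulkenhaar, \emph{Noncommutative induced gauge theory}, Eur. Phys. J. C {\bf 51} (2007) 977, hep-th/0703075.

\bibitem{GWo} H. Grosse and M. Wohlgenannt, \emph{Induced gauge theory on a noncommutative space}, Eur. Phys. J. C {\bf 52} (2007) 435, hep-th/0703169.

\bibitem{dGWW2} A. de Goursac, J.-C. Wallet and R. Wulkenhaar, \emph{On the vacuum states for noncommutative gauge theory}, Eur. Phys. J. C {\bf 56} (2008) 293, arXiv:0803.3035.

\bibitem{MVW} P. Martinetti, P. Vitale and J.-C. Wallet, \emph{Noncommutative gauge theories on $\mathbb{R}^2_\theta$ as matrix models}, JHEP {\bf 09} (2013) 051, arXiv:1303.7185.

\bibitem{GBV} J. M. Gracia-Bond\'ia and J. C. V\'arilly, \emph{Algebras of distributions suitable for phase-space quantum mechanics. I}, J. Math. Phys. {\bf 29} (1988) 869.

\bibitem{DE} I. Dumitriu and A. Edelman, \emph{Matrix models for beta ensembles}, J. Math. Phys. {\bf 43} (2002) 5830.

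\bibitem{RV} B. Rider and B. Valk\'o, \emph{Solvable families of random block tridiagonal matrices}, SIGMA {\bf 22} (2026) 049.

\bibitem{F} P. J. Forrester, \emph{Log-Gases and Random Matrices}, Princeton University Press (2010), Chapters 1 and 3.

\bibitem{DPSW} R. Dick, A. Pollok-Narayanan, H. Steinacker and J. Wess, \emph{Convergent perturbation theory for a $q$-deformed anharmonic oscillator}, math/9808024.

\end{thebibliography}
\end{document}
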